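\documentclass[a4paper,runningheads,envcountsame,orivec]{llncs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage{cite}
\usepackage[unicode,hidelinks]{hyperref}
\title{The Higher Tripos-to-Topos Construction by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Higher Tripos-to-Topos Construction by Descent}
\authorrunning{}
\institute{}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Pj}{\mathcal P}
\newcommand{\Sm}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\im}{\operatorname{im}}
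\newcommand{\id}{\operatorname{id}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Ex}{\operatorname{Ex}_{\infty}}
\newcommand{\Asm}{\operatorname{Asm}}
\newcommand{\Cod}{\operatorname{Cod}}
\newcommand{\Trip}{\mathsf{Trip}_{\infty}}
\newcommand{\Top}{\mathsf{ETop}_{\infty}}
\newcommand{\TT}{\mathsf T_{\infty}}
\newcommand{\core}{^{\simeq}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\begin{document}
\maketitle
\begin{abstract}
An $\infty$-tripos presents an elementary $\infty$-topos by section codes and weak universes. We give a short proof of Maruyama's higher tripos-to-topos theorem, including its logical adjunction. The closure axioms for the weak universes already hold in the surrounding sheaf $\infty$-topos, so a single descent step places every dependent product in the exact completion. The reconstruction of products by nested quotients is therefore unnecessary, and the coherent fullness axiom on which it rests follows from the other axioms. We also verify the axioms for Kleene assemblies without hypercovers or Kan presentations, obtaining the universe of $n$-types from that of $(n-1)$-types by a higher form of Cayley's embedding.
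\end{abstract}

\section{Introduction}\label{sec:intro}
A model of type theory can often be described by a smaller category from which it arises by adjoining quotients. One must then show that function types and universes exist after the quotients have been added. The main theorem of higher tripos theory~\cite{Maruyama26} does this for homotopy types: the exact completion of an $\infty$-tripos is an elementary $\infty$-topos with a closed bounded hierarchy of univalent universes, and this construction has a fully faithful right adjoint. We prove this theorem in full. The proof assumes only basic $\infty$-topos theory and the construction and universal property of the exact completion. It uses no result of~\cite{Maruyama26}.

\paragraph*{Background.}
Hyland, Johnstone, and Pitts~\cite{HJP80} introduced triposes as presentations of toposes. Carboni and Rosolini~\cite{CarboniRosolini00} and Emmenegger~\cite{Emmenegger20} obtain dependent products in ordinary exact completions as quotients of objects of codes. Maruyama~\cite{Maruyama26} extends their method to Stefanich's higher exact completion~\cite{Stefanich23}. The first step of that proof builds the product of an $n$-truncated family from a tower of codes, by an image and up to $n+1$ nested quotients. The second builds each universal family from a groupoid of equivalences and an action groupoid. The closure axioms for the universes enter last. Our results are the following.

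\paragraph*{Construction by Descent.}
We use the closure axioms first. The completion $\E$ lies in a sheaf $\infty$-topos $\HH$, which has all the products and classifiers we need. The closure axioms say that the maps of $\HH$ which are locally pullbacks of a weak universe are closed under dependent products. Such a map lies in $\E$ as soon as its codomain does, by descent. Hence $\E$ is locally cartesian closed, and it then contains the classifiers as well (Theorem~\ref{thm:construction}). This argument has no induction and no section codes. It proves the theorem without the coherent fullness axiom, and derives that axiom.

\paragraph*{Logical Adjunction.}
The adjunction is the restriction of a formal adjunction between doctrines and exact categories (Theorem~\ref{thm:adjunction}). To restrict it we identify the logical maps. For dependent products we use the diagonal argument of~\cite{Maruyama26}, reduced to the formula $(\Delta e)^\sharp\simeq\Delta(e^\sharp)$. For universes we need only that a functor preserving finite limits and dependent products preserves univalence.

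\paragraph*{Realizability without Simplicial Resolutions.}
Putting the closure axioms first does not move work into the examples. For a source with enough projectives, closure under dependent products follows from a cancellation property of covers (Theorem~\ref{thm:products}), and weak universes can be built from exponentials and images (Theorem~\ref{thm:universes}). These arguments replace the semisimplicial resolutions and tracked Kan complexes used in~\cite{Maruyama26} to show that assemblies form an $\infty$-tripos. The main theorem does not depend on them.

\paragraph*{Related Work.}
The closest arguments are those of~\cite{Maruyama26} and its sequel~\cite{Maruyama26b}. The former already contains descent along atlases, the description of a classifier as an image in $\HH$, and the generic composable pair. The latter states closure of the universes using products computed in $\HH$, but still places these products in $\E$ by hypercovers and induction on truncation. Our observation is that closure and descent suffice. Local classes generated by one map go back to Joyal and Moerdijk~\cite{JoyalMoerdijk95}. Testing type formers on a generic pair is Voevodsky's method, also used in Awodey's natural models~\cite{Awodey18}. Univalent families and univalent completion are studied in~\cite{GepnerKock17,BergMoerdijk18}. Comprehension for doctrines is Moens' theorem, whose higher version is due to Weinberger~\cite{Weinberger24}.

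The small maps of Section~\ref{sec:realizability} extend the atlas classes of~\cite{Maruyama26} to $\HH$. They are close to the coherent groupoids of Awodey and Emmenegger~\cite{AwodeyEmmenegger25}. A higher effective topos has also been announced by Anel, Awodey, and Barton~\cite{AAB25}. Our cancellation argument is modelled on the truncation estimate of~\cite[Lemma~8.6.1]{HoTT13}. Our Cayley map is a restriction of the Yoneda map from which Rijke constructs truncations~\cite{Rijke17}.

\paragraph*{Organization.}
Section~\ref{sec:local} recalls exact completion and states the descent lemma. Section~\ref{sec:tripos} states the construction and the adjunction, which are proved in Appendix~\ref{app:main}. Section~\ref{sec:realizability} treats projective covers and assemblies, with proofs in Appendix~\ref{app:realizability}.

\section{Exact Completion and Local Classes}\label{sec:local}
We fix notation, list the results we assume, and compare local classes in the completion with those in the sheaf topos.

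Category means $\infty$-category unless it is called ordinary. The metatheory has choice and enough Grothendieck universes. A \emph{cover} is an effective epimorphism. We write $S_T=S\times_XT$ for base change, $\Delta q$ for the relative diagonal of a map $q$, and $(-)\core$ for the maximal subgroupoid. A \emph{pair} $(f,g)$ is a diagram $Z\xrightarrow gY\xrightarrow fX$. Its dependent product is written $\Pi_fg$ or $\Pi_fZ$.

\subsection{Sheaves and Univalent Families}
A finitely complete category is \emph{regular} if \v Cech nerves have realizations stable under base change, and \emph{exact} if in addition every groupoid object is a \v Cech nerve. Regular functors are those preserving finite limits and covers. A category is \emph{bounded} if each of its objects is $n$-truncated for some finite $n$.

A class of maps is \emph{local} if it is stable under pullback and contains every map whose pullback along some cover belongs to it. For a map $p$ in a regular category $\D$, the local class $\Loc_\D(p)$ consists of the maps whose pullback along some cover is a pullback of $p$. A map $u:\widetilde U\to U$ is \emph{univalent} if the pullback map $\Map(X,U)\to(\D_{/X})\core$ is an inclusion of components for all $X$. Equivalently, $u$ is subterminal in the category of maps and cartesian squares. We then say that $u$ \emph{classifies} the class of its pullbacks.

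Let $\CC$ be a small regular category. Let $\HH$ be the $\infty$-topos of sheaves on $\CC$ for the topology whose covering sieves are those containing a cover. We call constructions in $\HH$ \emph{ambient}. The exact completion $\E=\Ex(\CC)$ is the closure of the representables in $\HH$ under realizations of groupoid objects. We assume the following standard facts.
\begin{enumerate}
\item[(F1)] The inclusions $\CC\subseteq\E\subseteq\HH$ are fully faithful, preserve finite limits, and preserve and reflect covers. The category $\E$ is exact, and equals $\CC$ if $\CC$ is exact. For exact $\D$, restriction is an equivalence from regular functors $\E\to\D$ to regular functors $\CC\to\D$~\cite[\S\S2.1--2.2]{Stefanich23}.
\item[(F2)] The category $\HH$ is exact and locally cartesian closed. Its images and dependent products commute with base change, and its $n$-truncated maps form a local class for each $n\ge-2$. A map $A\to B$ is a cover exactly when every $T\to B$ with $T\in\CC$ lifts to $A$ after a cover of $T$ in $\CC$~\cite[\S\S6.1--6.2]{Lurie09}.
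\item[(F3)] Every map of $\HH$ belongs to a local class that is classified by a univalent map~\cite[\S6.1.6]{Lurie09}.
\end{enumerate}
An \emph{atlas} is a cover with domain in $\CC$. Objects with an atlas are closed under realizations, so each object of $\E$ has one. The terms of the \v Cech nerve of an ambient cover $A\onto S$ are fibre products of copies of $A\times_SA$ over $A$. Therefore
\begin{equation}\label{eq:quotient}
 A\onto S,\quad A\in\E,\quad A\times_SA\in\E
 \qquad\Longrightarrow\qquad S\in\E.
\end{equation}

For objects $A,B$ in a slice of a locally cartesian closed category, let $\Eq(A,B)$ be the fibre over $(\id,\id)$ of
\begin{equation}\label{eq:eq}
 B^A\times A^B\times A^B\longrightarrow A^A\times B^B,
 \qquad(h,l,r)\longmapsto(lh,hr).
\end{equation}
A map with a left and a right inverse is an equivalence, and its spaces of left and of right inverses are then contractible. So $\Eq(A,B)$ represents equivalences from $A$ to $B$ (compare~\cite[\S4.3]{HoTT13} and~\cite{Maruyama26b}). For $p:P\to V$, write $\Eq(p)\to V\times V$ for this object formed from the two pullbacks of $p$. By Yoneda, $u$ is univalent exactly when the map $U\to\Eq(u)$ selecting identities is invertible. Hence \emph{a functor between locally cartesian closed categories that preserves finite limits and dependent products preserves univalent maps.}

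\subsection{Descent for Local Classes}
Let $p:P\to V$ be a map of $\E$ and $q:S\to X$ a map of $\HH$. Write $q\preceq p$ if for each $T\to X$ with $T\in\CC$ there is a cover $T'\onto T$ in $\CC$ such that $q_{T'}$ is a pullback of $p$.

\begin{lemma}[Classification and descent]\label{lem:descent}
Let $p:P\to V$ be a map of $\E$.
\begin{enumerate}
\item[(i)] The class $\Loc_\HH(p)$ is classified by a univalent map $u:\widetilde U\to U$ of $\HH$, and $p$ is the pullback of $u$ along a cover $V\onto U$.
\item[(ii)] A map $q$ belongs to $\Loc_\HH(p)$ if and only if $q\preceq p$.
\item[(iii)] If $q:S\to X$ belongs to $\Loc_\HH(p)$ and $X\in\E$, then $S\in\E$ and $q\in\Loc_\E(p)$.
\item[(iv)] If $\E$ is closed under ambient dependent products, then $u$ lies in $\E$.
\end{enumerate}
\end{lemma}
Parts (iii) and (iv) are each one application of~\eqref{eq:quotient}.

\begin{lemma}[Agreement with ambient constructions]\label{lem:agreement}
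A dependent product that exists in $\CC$ or in $\E$ is the ambient one. A univalent map of $\E$ that classifies $\Loc_\E(p)$ is the ambient classifier of $\Loc_\HH(p)$.
\end{lemma}

\section{\texorpdfstring{$\infty$}{Infinity}-Triposes and Their Completions}\label{sec:tripos}
We recall the definitions of~\cite[\S\S2--3]{Maruyama26} and state the two parts of the main theorem.

\subsection{Weak Universes and the Construction}
\begin{definition}[Regular type doctrine]\label{def:doctrine}
Let $\B$ have finite limits. A functor $\PP:\B^{op}\to\operatorname{Cat}_\infty$ is a regular type doctrine if it takes values in regular categories and regular functors, and each $f^*$ has a pullback-preserving left adjoint $\Sigma_f$, with cartesian unit and counit, subject to Beck--Chevalley. A regular doctrine map is an indexed functor over a finite-limit-preserving base functor that is regular on fibres and commutes with the $\Sigma_f$.
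\end{definition}
Put $\delta X=\Sigma_{X\to1}1_X\in\PP(1)$. The slices of a regular category $\D$ form a regular type doctrine $\Cod(\D)$ over $\D$.

An \emph{evaluation} for a pair $(f,g)$ is a map $W\to X$ together with a map $e:W_Y\to Z$ over $Y$. It is a \emph{weak section family} if every evaluation $T_Y\to Z$, after a cover $T'\onto T$, is homotopic over $Y$ to the restriction of $e$ along some $T'\to W$ over $X$. When the product exists, this says that the transpose
\[
 e^\sharp:W\longrightarrow\Pi_fZ
\]
is a cover: for one direction take $T=\Pi_fZ$, and for the other pull $e^\sharp$ back to $T$.

The category $\CC$ is \emph{coherently full} if each pair in $\E$ with $X\in\CC$ has an evaluation with $W\in\CC$ that has this lifting property for $T,T'\in\CC$. By (F2), this says that $e^\sharp$ is an atlas of the ambient product. One such evaluation is fixed for each pair and called its \emph{selected code}.

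\begin{definition}[Weak universe hierarchy]\label{def:hierarchy}
A weak universe hierarchy on $\CC$ is a family of maps $p_i:P_i\to V_i$ of $\E$, indexed by a directed set $I$, with $V_i\in\CC$ and $p_i$ $n_i$-truncated for a finite $n_i\ge-1$. The classes $\M_i=\Loc_\E(p_i)$ must increase with $i$ and jointly contain all maps of $\E$ with codomain in $\CC$. For a distinguished index $\mathrm{prop}$, the bound is $-1$ and the class contains all monomorphisms of $\E$ with codomain in $\CC$.
\end{definition}

Given a classifier $u_i:\widetilde U_i\to U_i$ for the local class of $p_i$, put $D_i=\Pi_{u_i}(\widetilde U_i\times U_i)$. Let $f_i$ be the pullback of $u_i$ along $D_i\to U_i$, and let $g_i$ be its pullback along the evaluation $D_i\times_{U_i}\widetilde U_i\to U_i$. The \emph{five closure conditions} require $q\preceq p_i$ for each of the maps
\begin{equation}\label{eq:five}
 q\ =\ \id_1,\qquad \im(p_i)\into V_i,\qquad \Delta p_i,
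 \qquad f_ig_i,\qquad \Pi_{f_i}g_i\to D_i.
\end{equation}

\begin{definition}[$\infty$-tripos]\label{def:tripos}
An $\infty$-tripos consists of a regular type doctrine $\PP$ for which $\CC=\PP(1)$ is coherently full, and a weak universe hierarchy on $\CC$ whose levels satisfy the five closure conditions, with the classifiers and products formed in $\E$.
\end{definition}

The conditions can also be read in $\HH$, where the classifiers and products always exist. By Lemma~\ref{lem:agreement}, an $\infty$-tripos satisfies these \emph{ambient closure conditions}. Conversely, the next theorem shows that under the ambient conditions everything in~\eqref{eq:five} exists in $\E$. We therefore need no prior existence theorem, even to interpret the definition.

\begin{definition}[Closed bounded hierarchy]\label{def:closed}
Let $\D$ be exact and locally cartesian closed. A closed bounded hierarchy on $\D$ is an increasing directed family of local classes $\M_i$, jointly containing all maps, with chosen univalent classifiers $u_i$. The members of $\M_i$ are $n_i$-truncated for a finite $n_i\ge-1$. The class $\M_i$ contains the identities, the image inclusions and diagonals of its members, and the composite and dependent product of each pair of its members. The class $\M_{\mathrm{prop}}$ is that of all monomorphisms, with $n_{\mathrm{prop}}=-1$.
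\end{definition}
Such a category has enough closed univalent families. It is thus an elementary $\infty$-topos in the sense of~\cite{ApolPetrowitsch}, which is the sense used in~\cite{Maruyama26}.

\begin{theorem}[Higher tripos-to-topos construction]\label{thm:construction}
Let $\CC$ be a regular category with a weak universe hierarchy satisfying the ambient closure conditions. In particular, $\CC$ may be $\PP(1)$ for any $\infty$-tripos $\PP$.
\begin{enumerate}
\item The category $\E=\Ex(\CC)$ is bounded, exact, and closed under ambient dependent products. So $\E$ is locally cartesian closed and $\CC$ is coherently full.
\item The classes $\M_i$ form a closed bounded hierarchy, so $\E$ is an exact elementary $\infty$-topos. Each $p_i$ is the pullback of the classifier $u_i:\widetilde U_i\to U_i$ along a cover, and
\begin{equation}\label{eq:classify}
 \Map_\E(X,U_i)\simeq(\E_{/X})_{\M_i}\core\qquad(X\in\E).
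\end{equation}
\item The map $u_i$ is $n_i$-truncated, its base is $(n_i+1)$-truncated, and $u_{\mathrm{prop}}$ is a subobject classifier $1\into\Omega$.
\item The assignment $i\mapsto u_i$ extends, essentially uniquely, to a functor from $I$ to the category of maps of $\E$ and cartesian squares.
\end{enumerate}
\end{theorem}
Any pair in $\E$ is a pullback of some $(f_i,g_i)$. Its ambient product therefore lies in $\Loc_\HH(p_i)$, and hence in $\E$ by Lemma~\ref{lem:descent}(iii). The bounds $n_i$ are used only for the assertions about truncation and about monomorphisms.

\subsection{Logical Maps and the Adjunction}
Put $\TT\PP=\Ex(\PP(1))$. By (F1), a regular doctrine map $\Phi:\PP\to\QQ$ induces a regular functor $\TT\Phi:\TT\PP\to\TT\QQ$. Fix the index set $I$.

\begin{definition}[Logical map]\label{def:logical}
A regular doctrine map $\Phi:\PP\to\QQ$ of $\infty$-triposes is logical if $G=\TT\Phi$ sends the selected codes to weak section families and $\Loc_{\TT\QQ}(Gp_i)=\M_i^{\QQ}$ for all $i$.
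\end{definition}

\begin{proposition}[Preservation of products and universes]\label{prop:logical}
Let $\E$ be as in Theorem~\ref{thm:construction}, let $\D$ carry a closed bounded hierarchy $(\M_i',u_i')$, and let $G:\E\to\D$ be regular.
\begin{enumerate}
\item[(i)] $G$ sends the selected codes to weak section families if and only if it preserves dependent products.
\item[(ii)] In that case, $\Loc_\D(Gp_i)=\M_i'$ if and only if $Gu_i\simeq u_i'$.
\end{enumerate}
\end{proposition}
An equivalence $Gu_i\simeq u_i'$ is essentially unique when it exists, because $u_i'$ is subterminal. Let $\Top$ be the category of exact locally cartesian closed categories with closed bounded hierarchies, whose maps are the regular functors that preserve dependent products and the classifiers. By the proposition, $\Phi$ is logical exactly when $\TT\Phi$ is a map of $\Top$. Thus $\infty$-triposes and logical maps form a category $\Trip$.

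\begin{theorem}[Logical adjunction]\label{thm:adjunction}
The functor $\TT:\Trip\to\Top$ has the fully faithful right adjoint $\Cod$:
\begin{equation}\label{eq:adjunction}
 \Map_{\Top}(\TT\PP,\D)\simeq\Map_{\Trip}(\PP,\Cod(\D)).
\end{equation}
At $\D$, the counit is the canonical equivalence $\Ex(\D)\simeq\D$. At $\PP$, the unit acts by $\delta$ on the base and by the full embeddings $\PP(X)\simeq\PP(1)_{/\delta X}\into(\TT\PP)_{/\delta X}$ on fibres. These embeddings induce isomorphisms of subobject lattices and preserve all dependent products that exist in their domains.
\end{theorem}

\section{Projective Covers and Realizability}\label{sec:realizability}
We now verify the ambient closure conditions in the principal example. Let $\CC$ be an ordinary regular category. Let $\Pj\subseteq\CC$ be a full replete subcategory of regular projectives, closed under finite limits, whose objects cover every object of $\CC$.

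\begin{definition}[Small maps]\label{def:small}
An \emph{atlas class} is a class $\A$ of maps of $\Pj$ that contains the monomorphisms, is closed under composition and pullback in $\Pj$, and is such that each pair in $\A$ has a weak section family in $\CC$ with $W\to X$ in $\A$.

A map $S\to X$ of $\HH$ is \emph{covered} if for each $T\to X$ with $T\in\Pj$ there is a cover $A\onto S_T$ with $A\to T$ in $\A$. Let $\Sm_{-2}$ be the class of equivalences, and let $\Sm_n$ be the class of covered maps whose diagonal lies in $\Sm_{n-1}$. A map is \emph{small} if it lies in some $\Sm_n$.
\end{definition}

\begin{theorem}[Dependent products of small maps]\label{thm:products}
For any atlas class, if $f$ is small and $g\in\Sm_n$, then $\Pi_fg\in\Sm_n$. Consequently, if every pair in $\Pj$ has a weak section family in $\CC$, then $\E$ is bounded and closed under ambient dependent products.
\end{theorem}

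\begin{theorem}[Weak universes of small maps]\label{thm:universes}
Suppose that $\E$ is closed under ambient dependent products, and that all members of the atlas class $\A$ are pullbacks of one member $\alpha:A\to V$. Then for each $n\ge-2$ there is a map $p_n$ of $\E$, with codomain in $\Pj$, such that $\Loc_\HH(p_n)=\Sm_n$.
\end{theorem}
Let $U$ classify $\Sm_{n-1}$. A cover $q:B\onto X$ of a small $n$-type gives an $(n-1)$-truncated map $X\to U^B$, sending $x$ to the family of identity types $(x=qb)_b$. So $X$ is determined by a matrix $B\times B\to U$ and a $U$-valued family on the image of its transpose $B\to U^B$. For $n=0$, the map sends an element of a quotient to its equivalence class. For the classifying type of a group and $B=1$, it is the delooping of Cayley's embedding.

Fix strongly inaccessible cardinals $\kappa_0<\kappa_1<\cdots$. Let $\Asm$ be the category of Kleene assemblies whose carriers are smaller than some $\kappa_i$, and let $\Pj$ be the replete closure of the partitioned assemblies. These satisfy the assumptions made at the start of this section~\cite{vanOosten08}. Let $\A_\kappa$ be the class of maps of $\Pj$ whose carrier fibres are smaller than $\kappa$, and write $\Sm_{\kappa,n}$ for the associated classes.

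\begin{corollary}[The realizability $\infty$-tripos]\label{cor:assemblies}
The doctrine $\Cod(\Asm)$ is an $\infty$-tripos whose levels are the monomorphisms of $\Ex(\Asm)$ and the restrictions to $\Ex(\Asm)$ of the classes $\Sm_{\kappa_i,n}$, $n\ge0$.
\end{corollary}
These are the levels of~\cite[\S5]{Maruyama26}. That paper also gives explicit simplicial presentations of its weak universes, with cardinal bounds. The axioms do not require these presentations, and we do not reconstruct them.

\appendix
\renewcommand{\theHsection}{appendix.\Alph{section}}
\section*{Overview of the Appendices}
\begin{itemize}
\item \textit{The main theorem (Sections~\ref{sec:local} and~\ref{sec:tripos}).}
Appendix~\ref{app:main} proves the descent lemma, the construction, the preservation criterion, and the adjunction, in that order.
\item \textit{The realizability instance (Section~\ref{sec:realizability}).}
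Appendix~\ref{app:realizability} proves that small maps are closed under dependent products, constructs their weak universes, and specializes to assemblies. Appendix~\ref{app:main} does not use it.
\end{itemize}

\section{Descent, Construction, and Adjunction}\label{app:main}
\subsection{Ambient Classifiers and Descent}
\begin{proof}[of Lemma~\ref{lem:descent}]
(i) By (F3), $p$ is the pullback along some $V\to\overline U$ of a univalent map $\overline u$ that classifies a local class. Take the image factorization $V\onto U\into\overline U$, and let $u$ be the restriction of $\overline u$ to $U$. It is univalent because $U\to\overline U$ is monic. Its pullbacks lie in $\Loc_\HH(p)$ because $V\to U$ is a cover. Conversely, a member of $\Loc_\HH(p)$ is the pullback of $\overline u$ along some $a:X\to\overline U$, by locality. By univalence, $a$ factors through $V$ after a cover of $X$. Hence $a$ factors through the subobject $U$.

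(ii) If $q$ is a pullback of $u$, the lifting criterion (F2) for $V\onto U$ gives $q\preceq p$. If $q\preceq p$, the coproduct of the objects $T'$, taken over representatives of all maps $T\to X$ with $T\in\CC$, covers $X$. Over this coproduct $q$ is a pullback of $p$.

(iii) By (ii), we can refine an atlas of $X$ to an atlas $T\onto X$ with $S_T\simeq T\times_VP$ over $T$. Then $S_T\in\E$, and $S_T\to S$ is a cover with
\[
 S_T\times_SS_T\simeq S_T\times_XT\in\E.
\]
So $S\in\E$ by~\eqref{eq:quotient}, and the cover $T\onto X$ shows that $q\in\Loc_\E(p)$.

(iv) Univalence gives $V\times_UV\simeq\Eq(p)$, which lies in $\E$ by~\eqref{eq:eq}. So $U\in\E$ by~\eqref{eq:quotient}, and $\widetilde U\in\E$ by (iii).
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:agreement}]
The comparison from a product in $\CC$ or $\E$ to the ambient product induces an equivalence on $\Map_{/X}(T,-)$ for every $T\to X$ with $T\in\CC$, since both sides are $\Map_{/Y}(T_Y,Z)$. It is therefore an equivalence of sheaves. A classifier of $\Loc_\E(p)$ with base $U'$ is the pullback of $u$ along some $U'\to U$. On $\Map(T,-)$, for $T\in\CC$, this map is the inclusion of the space of members of $\Loc_\E(p)$ over $T$ into that of members of $\Loc_\HH(p)$ over $T$. This is an equivalence by Lemma~\ref{lem:descent}(iii).
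\qed\end{proof}

\subsection{The Construction}
\begin{proof}[of Theorem~\ref{thm:construction}]
Put $\LL_i=\Loc_\HH(p_i)$, and let $u_i$ be its ambient classifier. By Lemma~\ref{lem:descent}, the five maps~\eqref{eq:five} lie in $\LL_i$, and $\M_i$ consists of the members of $\LL_i$ with codomain in $\E$.

\emph{Closure in $\HH$.}
Identities are pullbacks of $\id_1$. Images and diagonals commute with base change, so the image inclusion and the diagonal of a member of $\LL_i$ are locally pullbacks of those of $p_i$. They therefore lie in $\LL_i$. Let $(f,g)$ be a pair in $\LL_i$. Classify $f$ by a map $X\to U_i$, and $g$ by a map $Y\simeq X\times_{U_i}\widetilde U_i\to U_i$. The second map transposes to a lift $X\to D_i$ of the first, along which $(f_i,g_i)$ pulls back to $(f,g)$. Hence $fg$ and $\Pi_fg$ are pullbacks of $f_ig_i$ and $\Pi_{f_i}g_i$, and lie in $\LL_i$.

\emph{Dependent products.}
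Every map of $\E$ lies in some $\LL_i$, because its pullback along an atlas does. In particular $\E$ is bounded. By directedness, any pair in $\E$ lies in a single $\LL_i$. Its ambient product then lies in $\LL_i$ and has codomain in $\E$, so it belongs to $\E$ by Lemma~\ref{lem:descent}(iii). It therefore has an atlas, which gives coherent fullness. This proves (1).

\emph{Universes.}
Lemma~\ref{lem:descent}(iv) now places $u_i$ in $\E$. Restricting to codomains in $\E$ gives~\eqref{eq:classify} and the closure properties of $\M_i$. The members of $\M_i$, including $u_i$, are $n_i$-truncated by locality. Every monomorphism of $\E$ lies in $\M_{\mathrm{prop}}$, because its pullback along an atlas does. This proves (2).

The space of equivalences between two $n_i$-truncated objects of a slice is $n_i$-truncated, so $U_i$ is $(n_i+1)$-truncated by~\eqref{eq:classify}. A map $X\to\widetilde U_{\mathrm{prop}}$ is a subobject of $X$ with a section. The space of these is contractible, so $\widetilde U_{\mathrm{prop}}\simeq1$. This proves (3).

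Finally, the $u_i$ are subterminal in the category of maps and cartesian squares, so they span a preorder. For $i\le k$ we have $u_i\in\M_k$, which gives a cartesian square $u_i\to u_k$. This proves (4).
\qed\end{proof}

\subsection{Preservation of Products and Universes}
We first record that transposition commutes with diagonals.

\begin{lemma}[Diagonal of an evaluation]\label{lem:diagonal}
In a locally cartesian closed category, let $e:W_Y\to Z$ be an evaluation for $(f,g)$. Put $S=\Pi_fZ$ and $B=W\times_XW$, and regard $W$ as an object over $B$ by the diagonal. Then $\Delta e$ is an evaluation for the pair
\[
 W_Y\times_ZW_Y\longrightarrow W_Y\times_YW_Y\simeq B_Y\longrightarrow B,
\]
whose two maps are pullbacks of $\Delta g$ and of $f$. The product of this pair is $W\times_SW\to B$, and $(\Delta e)^\sharp\simeq\Delta(e^\sharp)$.
\end{lemma}
\begin{proof}
Let $(v,w):T\to B$. A lift to $W\times_SW$ is a path from $e^\sharp v$ to $e^\sharp w$ in $\Map_{/X}(T,S)$. A lift of $T_Y\to B_Y$ to $W_Y\times_ZW_Y$ is a path from $ev_Y$ to $ew_Y$ in $\Map_{/Y}(T_Y,Z)$. The adjunction identifies these path spaces, naturally in $T$. For $v=w=\id_W$ it matches the constant paths, which are $\Delta(e^\sharp)$ and $\Delta e$.
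\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:logical}]
(i) Call an evaluation $\epsilon$ \emph{universal} if $\epsilon^\sharp$ is invertible. The comparison map of a pair is $c=(G\epsilon)^\sharp:G\Pi_fZ\to\Pi_{Gf}GZ$, where $\epsilon$ is universal. Every evaluation $e$ satisfies
\begin{equation}\label{eq:mate}
 (Ge)^\sharp\simeq c\circ G(e^\sharp).
\end{equation}
So if every $c$ is invertible, $G$ preserves all weak section families.

Conversely, suppose that $G$ sends the selected codes to weak section families. Given a pair over $X$, choose an atlas $T\onto X$, and let $(W,e)$ be the selected code of the pair pulled back to $T$. Regard $e$ as an evaluation for the given pair. Then $(Ge)^\sharp$ is the composite of covers
\[
 GW\onto(\Pi_{Gf}GZ)\times_{GX}GT\onto\Pi_{Gf}GZ.
\]
By~\eqref{eq:mate}, every comparison map is thus a cover. By Lemma~\ref{lem:diagonal}, applied in $\E$ and in $\D$, the evaluation $\Delta\epsilon$ is universal and $\Delta c\simeq(G\Delta\epsilon)^\sharp$. So $\Delta c$ is again a comparison map, and all iterated diagonals of $c$ are covers. One of them is invertible, because maps of $\D$ are truncated. A cover with invertible diagonal is invertible, so $c$ is invertible.

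(ii) Omit the index $i$. Since $Gp$ is the pullback of $Gu$ along a cover, $\Loc_\D(Gp)=\Loc_\D(Gu)$. This class is $\M'$ if $Gu\simeq u'$. Conversely, suppose it is $\M'$. Then $Gu$ is the pullback of $u'$ along some $m:GU\to U'$. Both $Gu$ and $u'$ are univalent, the first because $G$ preserves dependent products, so $m$ is monic. Also $u'$ becomes a pullback of $Gu$ after some cover of $U'$, and this cover factors through $m$ by univalence of $u'$. So $m$ is a cover, and hence invertible.
\qed\end{proof}

\begin{remark}[Sources without universes]
We have not used the reconstruction theorem of~\cite[\S2.2]{Maruyama26}. It says that, for any regular $\CC$, codes exist for all $n$-truncated $g$ exactly when $\E$ has the products of all such $g$. In our notation, the argument given there reads as follows. Products in $\E$ are ambient and have atlases. Conversely, if codes exist, the ambient product $S$ has an atlas $W$, because its pullback along an atlas of $X$ does. By Lemma~\ref{lem:diagonal} and induction from the trivial case $n=-2$, the object $W\times_SW$ lies in $\E$. So $S\in\E$ by~\eqref{eq:quotient}. The step $n=-1$ is an image, and each of the remaining $n+1$ steps is one quotient.
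\end{remark}

\subsection{Comprehension and the Adjunction}
\begin{lemma}[Comprehension]\label{lem:comprehension}
Let $\PP$ be a regular type doctrine and $\CC=\PP(1)$. There is a regular doctrine map $K:\PP\to\Cod(\CC)$ over $\delta$ that is an equivalence on each fibre. For every regular $\D$, the assignment $F\mapsto\Cod(F)K$ is an equivalence from the space of regular functors $\CC\to\D$ to the space of regular doctrine maps $\PP\to\Cod(\D)$.
\end{lemma}
\begin{proof}
Let $\pi:\mathcal T\to\B$ be the cartesian fibration of $\PP$. The functors $\Sigma_f$ make it cocartesian as well, and commuting with them means preserving cocartesian arrows. Pushing forward to $1$ is a reflection $\Sigma:\mathcal T\to\CC$. It inverts the cocartesian arrows and its units are cocartesian, so it is the localization at the cocartesian arrows. The functor $\pi$ has the right adjoint $\top:X\mapsto1_X$, and $\delta=\Sigma\top$. Define $K(A)=(\Sigma A\to\Sigma\top\pi A)$. An arrow of a codomain fibration is cocartesian exactly when its domain component is invertible, so $K$ preserves cocartesian arrows.

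Let $t:X\to1$. The fibre functor $K_X$ has the right adjoint $W\mapsto1_X\times_{t^*\delta X}t^*W$. The unit of this adjunction is invertible because the unit of $\Sigma_t\dashv t^*$ is cartesian. Apply $\Sigma_t$ to the pullback defining the right adjoint, and paste with the cartesian counit square of $W\to\delta X$. This exhibits the counit at $W$ as a pullback of $\delta X\to\Sigma_tt^*\delta X\to\delta X$, which is the identity. So $K_X$ is an equivalence. These equivalences commute with the $\Sigma_f$, hence with their right adjoints. For a pullback $X'=X\times_YY'$ in $\B$, Beck--Chevalley at $1_X$ now reads $\delta X'\simeq\delta X\times_{\delta Y}\delta Y'$. Also $\delta1\simeq1$. Thus $K$ is a regular doctrine map.

A functor $\Phi:\mathcal T\to\D^{\to}$ over $v:\B\to\D$ amounts to a functor $\Phi_0:\mathcal T\to\D$ and a transformation $\Phi_0\to v\pi$. Since $\pi\dashv\top$, the latter amounts to a transformation $\theta:\Phi_0\top\to v$. The functor $\Phi$ preserves cocartesian arrows exactly when $\Phi_0\simeq F\Sigma$, for an essentially unique $F$. It preserves the terminal objects of the fibres exactly when $\theta$ is invertible, and the space of such $(v,\theta)$ is contractible. So $F\mapsto\Cod(F)K$ identifies the space of all functors $\CC\to\D$ with the space of all $(\Phi,v)$ having these two properties. If $F$ is regular, the result is a regular doctrine map. The converse follows by taking the fibre over $1$.
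\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:adjunction}]
Lemma~\ref{lem:comprehension} and (F1) give an adjunction $\TT\dashv\Cod$ between regular type doctrines and exact categories. Its unit is $K$ followed by the inclusion of slices, and its counit is the equivalence $\Ex(\D)\simeq\D$.

Theorem~\ref{thm:construction} makes $\TT\PP$ an object of $\Top$ for each $\infty$-tripos $\PP$. For $\D\in\Top$, take the products of $\D$ as codes and its classifiers as weak universes. The maps~\eqref{eq:five} exist in $\D$ and lie in $\M_i$, so $\Cod(\D)$ is an $\infty$-tripos. The counit identifies the hierarchy of $\TT\Cod(\D)$ with that of $\D$. By Proposition~\ref{prop:logical}, $\Phi$ is logical exactly when $\TT\Phi$ is a map of $\Top$. Hence both functors restrict to $\Trip$ and $\Top$, and a regular doctrine map $\PP\to\Cod(\D)$ is logical exactly when its transpose is a map of $\Top$. The adjunction equivalence therefore restricts to the unions of components in~\eqref{eq:adjunction}. The counit is invertible, so $\Cod$ is fully faithful.

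The last assertions reduce to the inclusion $\CC\subseteq\E$, because subobjects and dependent products in a slice are computed in the underlying category. This inclusion preserves existing products by Lemma~\ref{lem:agreement}. If $S\into T$ lies in $\E$ and $T\in\CC$, choose an atlas $A\onto S$. Then $S$ is the image of the map $A\to T$ of $\CC$, so $S\in\CC$. With full faithfulness, this identifies the subobject lattices.
\qed\end{proof}

\section{Small Maps and the Realizability Hierarchy}\label{app:realizability}
We use the notation of Section~\ref{sec:realizability}. Objects of $\Pj$ split their covers in $\CC$ and cover all objects of $\CC$. So by (F2), a map $A\to B$ of $\HH$ is a cover exactly when every $T\to B$ with $T\in\Pj$ lifts to $A$.

\subsection{Elementary Closure Properties}
\begin{lemma}[Small maps]\label{lem:small}
\begin{enumerate}
\item[(a)] The class $\Sm_n$ consists of the $n$-truncated small maps, and $\A\subseteq\Sm_0$.
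\item[(b)] The class $\Sm_n$ is local. It contains $q:S\to X$ if it contains $q_T$ for all $T\to X$ with $T\in\Pj$.
\item[(c)] The class $\Sm_n$ is closed under diagonals, image inclusions, and composition. If it contains $f$ and $fg$, it contains $g$. Its members over $X$ are closed under finite limits in $\HH_{/X}$. For $n\ge-1$, a section of a member of $\Sm_n$ lies in $\Sm_{n-1}$.
\item[(d)] A small map with codomain in $\E$ has its domain in $\E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Covered maps include the equivalences and the members of $\A$, and are stable under pullback. They compose, since covers $A\onto Y_T$ and $B\onto Z_A$ give a cover $B\onto Z_T$. If $W\onto S$ is a cover over $X$ and $W\to X$ is covered, then $S\to X$ is covered.

(a) By induction, a map lies in $\Sm_n$ exactly when it is $n$-truncated and it and all its iterated diagonals are covered. A member of $\A$ has a monic diagonal, which again lies in $\A$.

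(b) Stability under pullback follows by induction, as does the second assertion. For $n=-2$, use that the coproduct of the objects $T$ covers $X$. For the inductive step, each $T\to S\times_XS$ factors through $S_T\times_TS_T$, so $(\Delta q)_T$ is a pullback of $\Delta(q_T)$. Locality follows because $T\to X$ lifts through every cover of $X$.

(c) Closure under diagonals follows from (a). The image inclusion of a covered map is covered and monic. Composition follows by induction, since $\Delta(fg)$ is $\Delta g$ followed by a pullback of $\Delta f$. In the factorization
\begin{equation}\label{eq:graph}
 g:Z\longrightarrow Z\times_XY\longrightarrow Y,
\end{equation}
the first map is a pullback of $\Delta f$ and the second is a pullback of $fg$. This gives cancellation. Finite limits follow from cancellation, pullback, and composition. A section of a map is a pullback of its diagonal.

(d) Induct on $n$. Cover $X$ by an object $T$ of $\Pj$, and $S_T$ by an object $A$ of $\Pj$. The map $A\times_SA\to A\times_XA$ is a pullback of $\Delta q$ with codomain in $\E$. So $A\times_SA\in\E$, and~\eqref{eq:quotient} applies.
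\qed\end{proof}

\subsection{Dependent Products by Cancellation}
\begin{proof}[of Theorem~\ref{thm:products}]
Call $f:Y\to X$ \emph{good} if the dependent product along every pullback of $f$ preserves small maps. Right adjoints preserve $n$-truncated objects, so these products then preserve each $\Sm_n$. Good maps are closed under pullback and composition. By Lemma~\ref{lem:small}(b), it suffices to test the pullbacks $f_T$ with $T\in\Pj$. Each induction below starts with the trivial case of degree $-2$.

\emph{Step 1: members of $\A$ are good.}
We show by induction on $n$ that $\Pi_f$ preserves $\Sm_n$ for all $f\in\A$. Given $g:Z\to Y$ in $\Sm_n$, put $S=\Pi_fZ$ and choose a cover $A\onto Z$ with $A\to Y$ in $\A$. The map $\Pi_fA\to S$ is a cover, because $T_Y\in\Pj$ for every $T\to X$ with $T\in\Pj$. A weak section family for $A\to Y\to X$ thus gives a cover $W\onto S$ with $W\to X$ in $\A$. So $S\to X$ is covered. Its diagonal pulls back along a cover to $W\times_SW\to W\times_XW$, which lies in $\Sm_{n-1}$ by Lemma~\ref{lem:diagonal} and induction. By locality, $S\to X$ lies in $\Sm_n$.

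\emph{Step 2: if $q:A\onto Y$ is a good cover and $fq$ is good, then $f$ is good.}
The hypothesis is stable under base change in $X$. It therefore suffices to show, by induction on $n$ for all such $q$ and $f$, that $\Pi_f$ preserves $\Sm_n$. Let $Z\to Y$ lie in $\Sm_n$, and consider the unit
\[
 \eta:Z\longrightarrow Z'=\Pi_qq^*Z.
\]
Since $q$ and $fq$ are good, the maps $Z'\to Y$ and $X'=\Pi_fZ'\simeq\Pi_{fq}q^*Z\to X$ lie in $\Sm_n$. The counit $q^*Z'\to q^*Z$ lies in $\Sm_n$ by cancellation, and $q^*\eta$ is a section of it. So $q^*\eta\in\Sm_{n-1}$, and $\eta\in\Sm_{n-1}$ by locality.

Lifting a map $T\to X'$ to $\Pi_fZ$ means lifting its transpose $T_Y\to Z'$ through $\eta$. So $\Pi_fZ\to X'$ is the product along $f_{X'}$ of the pullback of $\eta$ along the evaluation $Y_{X'}\to Z'$. It lies in $\Sm_{n-1}$ by induction. Hence the composite $\Pi_fZ\to X'\to X$ lies in $\Sm_n$.

\emph{Step 3: every $f\in\Sm_m$ is good.}
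Induct on $m$. We may assume $X\in\Pj$. Choose a cover $q:A\onto Y$ with $fq\in\A$. By~\eqref{eq:graph}, $q$ is a composite of pullbacks of $\Delta f$ and of $fq$. The first is good by induction and the second by Step~1. So Step~2 applies.

\emph{The consequence.}
Truncated objects are closed under realizations of groupoids, because $R_1\to R_0\times R_0$ is the pullback of the diagonal of $|R_\bullet|$ along a cover. Hence $\E$ is bounded. Take $\A$ to be all maps of $\Pj$. This is an atlas class, since a weak section family remains one when $W$ is replaced by a projective cover. Every map of $\E$ is now covered and truncated, and its diagonal lies in $\E$. So every map of $\E$ is small. The ambient product of a pair in $\E$ is therefore small, and lies in $\E$ by Lemma~\ref{lem:small}(d).
\qed\end{proof}

\subsection{Weak Universes from the Cayley Map}
\begin{proof}[of Theorem~\ref{thm:universes}]
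Take $p_{-2}=\id_1$. Given $p_{n-1}$, Lemma~\ref{lem:descent} provides a classifier $u:\widetilde U\to U$ of $\Sm_{n-1}$ that lies in $\E$. The diagonal of $U$ is $\Eq(u)\to U\times U$. It lies in $\Sm_{n-1}$ by~\eqref{eq:eq}, Theorem~\ref{thm:products}, and Lemma~\ref{lem:small}(c). For $Y\to T$, write $U^Y\to T$ for the exponential $(U\times T)^Y$ in $\HH_{/T}$.

\emph{The family.}
Let $V'=U^{A\times_VA}\to V$. Transposing its evaluation gives a map $A_{V'}\to U^{A_{V'}}$ over $V'$. Let $J$ be the image of this map, and put $V''=U^J\to V'$. Let $P\to J_{V''}$ be the pullback of $u$ along the evaluation $J_{V''}\to U$, and define
\[
 p:P\longrightarrow J_{V''}\longrightarrow V''.
\]
All these objects lie in $\E$. The map $J\to V'$ is covered, because $A_{V'}$ covers $J$. Its diagonal is a pullback of the diagonal of $U^A\to V$. By Lemma~\ref{lem:diagonal}, the latter is the product, along a pullback of $\alpha$, of a pullback of the diagonal of $U$. It thus lies in $\Sm_{n-1}$. Hence $J\to V'$ and $p$ lie in $\Sm_n$, and $\Loc_\HH(p)\subseteq\Sm_n$.

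\emph{Genericity.}
By Lemma~\ref{lem:descent}(ii), the reverse inclusion holds if every $X\to T$ in $\Sm_n$ with $T\in\Pj$ is a pullback of $p$. Choose a cover $q:B\onto X$ with $B\to T$ in $\A$, and a map $T\to V$ with $B\simeq A_T$. Products below are taken over $T$. Classify the diagonal of $X\to T$ by $h:X\times X\to U$. The matrix $h(q\times q)$ lifts $T\to V$ to $V'$. Since $q$ is a cover, $J_T$ is the image of the transpose $X\to U^B$ of $h(1\times q)$. Let $k:X\onto J_T$ be the resulting cover.

We claim that $k\in\Sm_{n-1}$. Let $M\to J_T\times B$ be the pullback of $u$ along evaluation. Its pullback along $k\times1$ is the pullback of the diagonal of $X$ along $1\times q$, which is $(q,1):B\to X\times B$. We obtain a pullback square
\[
\begin{tikzcd}
 B\arrow[r,"s"]\arrow[d,"q"']&M\arrow[d]\\
 X\arrow[r,"k"']&J_T
\end{tikzcd}
\]
in which $s$ is a section of $M\to J_T\times B\to B$. This composite lies in $\Sm_n$, so $s\in\Sm_{n-1}$. The map $M\to J_T$ is a cover because $kq$ is. The claim follows by locality.

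Classify $k$ by a map $J_T\to U$. This lifts $T\to V'$ to $V''$, and the pullback of $p$ along the lift is $X\to J_T\to T$, as required. Finally, let $p_n$ be the pullback of $p$ along a cover of $V''$ by an object of $\Pj$. It has the same local class.
\qed\end{proof}

\subsection{Kleene Assemblies}
\begin{proof}[of Corollary~\ref{cor:assemblies}]
A partitioned assembly is a set with a naming function $\nu$ to $\NN$. A morphism is a function $h$ for which some index $e$ satisfies $\varphi_e(\nu x)=\nu(hx)$ for all $x$; such an $e$ is said to track $h$. Let $\kappa$ be one of the $\kappa_i$.

\emph{Section codes.}
For a pair of maps of partitioned assemblies, let $W$ consist of the triples $(x,s,e)$ in which $x\in X$, $s$ is a section of $g$ over the fibre $Y_x$, and $e$ tracks $s$. Name the triple $\langle\nu x,e\rangle$. Application tracks the evaluation $W_Y\to Z$. Let $T$ be partitioned and let $d$ track an evaluation $T_Y\to Z$. The $s$-$m$-$n$ theorem computes from $\nu t$ an index of $\varphi_d\langle\nu t,-\rangle$, so this evaluation is induced by a map $T\to W$. Thus $W$ is a weak section family. By inaccessibility, $W$ lies in $\Asm$, and $W\to X$ lies in $\A_\kappa$ when $f$ and $g$ do. The class $\A_\kappa$ contains the monomorphisms and is stable under pullback. It is closed under composition because $\kappa$ is regular. So it is an atlas class. By Theorem~\ref{thm:products}, $\E$ is bounded and closed under ambient products.

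\emph{A generic map.}
Let $V$ be the set of functions $\mu:\lambda\to\NN$ on ordinals $\lambda<\kappa$, each named $0$. Let $A$ be the set of all $(\mu,\xi)$ with $\xi$ in the domain of $\mu$, named $\mu(\xi)$. Both sets have cardinality $\kappa$, so they lie in $\Asm$, and the projection $\alpha:A\to V$ lies in $\A_\kappa$. Given $b:B\to T$ in $\A_\kappa$, enumerate each fibre by an ordinal. The names on the fibres define a map $T\to V$, tracked by a constant function. The pullback of $\alpha$ has carrier $B$ and names $\langle\nu(by),\nu y\rangle$. It is isomorphic to $B$ over $T$ because $b$ is tracked. Theorem~\ref{thm:universes} now gives maps $p_{\kappa,n}$ with $\Loc_\HH(p_{\kappa,n})=\Sm_{\kappa,n}$.

\emph{The hierarchy.}
These classes increase with $\kappa$ and $n$. For a map $S\to X$ of $\E$, choose covers $T\onto X$ and $B\onto S_T$ by partitioned assemblies. Every map from an object of $\Pj$ to $X$ lifts to $T$, so $S\to X$ is covered with respect to $\A_\kappa$ once $\kappa>|B|$. Only finitely many of its iterated diagonals are not invertible. Applying the same argument to each of them puts the map in some $\Sm_{\kappa_i,n}$.

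A subobject in $\E$ of a partitioned assembly $T$ is the image of a map $B\to T$ of partitioned assemblies. Choose one element from each class of elements of $B$ having the same name and the same image in $T$. The chosen elements form a retract of $B$ over $T$, with the same image and with countable fibres. So every monomorphism of $\E$ lies in $\Sm_{\kappa_0,-1}$, which we take as the propositional level.

We have obtained a weak universe hierarchy. It satisfies the ambient closure conditions by Lemma~\ref{lem:small}(c), Theorem~\ref{thm:products}, and Lemma~\ref{lem:descent}(ii). By Theorem~\ref{thm:construction}, $\Cod(\Asm)$ is an $\infty$-tripos.
\qed\end{proof}

\end{document}
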